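# Realizability of divisors on general tropical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which divisors on a trivalent tropical curve $\Gamma$ lift to divisors of the same rank on an algebraic curve $X$ with tropicalization $\Gamma$. For fixed $r$ and $n$ we show that, in a suitable degree, the locus of classes lifting with rank $r$ is locally the product of the tropical Grassmannian of $(r+1)$-planes in $n$-space with a linear space. This holds for almost all combinatorial types of large genus, for all edge lengths, for every $X$, and in every characteristic. The Baker–Norine locus is locally contained in the corresponding product with the Dressian, with equality in rank two on the smallest of these graphs. Consequently, the version of Murphy's law that Cartwright proved for special graphs holds on general tropical curves and for Brill–Noether general curves above them.

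## 1. Introduction

Specialization takes a divisor on an algebraic curve to a divisor of at least the same rank on a tropical curve [Bak08]. The realizability problem asks which tropical divisors arise without a jump in rank, see [BJ16, Section 10]. In characteristic 0 it has a combinatorial solution for canonical divisors by Möller–Ulirsch–Werner [MUW21] and for pluri-canonical divisors by Röhrle–Schwab [RS21]. For arbitrary divisors, Cartwright [Car15] showed that it contains the representability problem for matroids.

Cartwright's examples are very special. The graph is built from the matroid, its edges have equal length, the algebraic curve is constructed together with the divisor, and with few exceptions the Brill–Noether number is negative. On a chain of loops with general edge lengths, by contrast, every divisor class lifts to every curve [CJP15]. One may therefore hope for criteria like those of [MUW21, RS21] for all divisors on general tropical curves. In this article we show that any such criterion would have to describe all tropical Grassmannians.

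Throughout, $K$ is a complete, algebraically closed field with a surjective valuation $\operatorname{val}:K^\times\to\mathbb R$, valuation ring $\mathcal O$ and residue field $\kappa$. The characteristics are arbitrary. Tropical curves are trivalent with vertex weights zero, so they lie in the interiors of maximal cones of $M_g^{\mathrm{trop}}$.

### 1.1. The realizability locus

Fix $r\ge1$ and $n\ge r+3$, and put $m=\binom n{r+2}$. Let $G(r,n)$ be the bipartite incidence graph between the elements and the $(r+2)$-subsets of $[n]=\{1,\dots,n\}$. Its genus is $g_0=(r+1)m-n+1$. We write
$$\mathrm{TGr}_K\subseteq\mathrm{Dr}\subseteq N$$
for the tropical Grassmannian and the Dressian of $(r+1)$-planes in $n$-space, taken modulo their lineality space (Section 2.2). Recall that $H^1(\Gamma,\mathbb R)$ is the universal cover of $\operatorname{Pic}^0(\Gamma)$.

**Theorem 1.1.** *Let $\Gamma$ be a tropical curve of genus $g$ whose graph has $G(r,n)$ as a minor. There are an effective divisor $D_0$ of degree $d=g-m+n-1$, an injective linear map*
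$$\Psi:N\times\mathbb R^{g-g_0}\longrightarrow H^1(\Gamma,\mathbb R),$$
*and a neighborhood $U$ of $0$ in $H^1(\Gamma,\mathbb R)$ with the following property. For every $K$, every curve $X$ over $K$ with tropicalization $\Gamma$, and every $\xi\in U$, the class $[D_0]+\xi$ lifts to a class of rank $r$ on $X$ if and only if*
$$\xi\in\Psi(\mathrm{TGr}_K\times\mathbb R^{g-g_0}).$$

Of the $g^{(1+o(1))g}$ maximal cones of $M_g^{\mathrm{trop}}$, at most $c^g$ violate the hypothesis, where $c$ depends only on $r$ and $n$ (Proposition 6.1).

### 1.2. The Baker–Norine locus

The gap between tropical and algebraic rank is governed by the gap between valuated matroids and realizable ones.

**Theorem 1.2.** *In Theorem 1.1 one can choose $U$ such that the following hold for $\xi\in U$.*

(i) *The Baker–Norine rank of $[D_0]+\xi$ is at most $r$. If it equals $r$, then $\xi\in\Psi(\mathrm{Dr}\times\mathbb R^{g-g_0})$.*

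(ii) *If $r=2$ and $g=g_0$, then the rank equals $2$ if and only if $\xi\in\Psi(\mathrm{Dr})$.*

### 1.3. Murphy's law

We also obtain a statement about individual divisors. Let $\ell$ be the smallest edge length of $\Gamma$ and fix $0<\varepsilon\le\ell/100$. Take $r=2$. For a simple matroid $M$ of rank 3 on $[n]$, we define in Section 5.4 an effective divisor $D_M$ by moving some chips of $D_0$ a distance $\varepsilon$.

**Theorem 1.3.** *Let $\Gamma$ have $G(2,n)$ as a minor and let $X$ be any curve over $K$ with tropicalization $\Gamma$. In mixed characteristic assume $\varepsilon\le\operatorname{val}(\operatorname{char}\kappa)$. Then $D_M$ is the specialization of an effective divisor of rank $2$ on $X$ if and only if $M$ is representable over $\kappa$. The Baker–Norine rank of $D_M$ is $2$ whenever $g=g_0$ or $M$ is representable over some field.*

**Corollary 1.4.** *For every nonempty scheme $Y$ of finite type over $\mathbb Z$ there is an $n$ with the following property. Let $\Gamma$ have $G(2,n)$ as a minor and let its edge lengths be even integers $\ge100$. Then $\Gamma$ carries an effective divisor $D$ of rank $2$ such that, for every infinite field $\kappa_0$ and every curve $X$ over $\kappa_0((t))$ with split stable model and tropicalization $\Gamma$, the divisor $D$ lifts to an effective divisor of rank $2$ defined over $\kappa_0((t))$ if and only if $Y(\kappa_0)\neq\emptyset$.*

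**Remark 1.5.**

(i) The Brill–Noether number in Theorem 1.1 is $r(n-r-2)+g-g_0>0$, which is the dimension of $\mathrm{TGr}_K\times\mathbb R^{g-g_0}$. Since $X$ is arbitrary, it may be Brill–Noether general.

(ii) For $r=2$ we have $g_0=O(n^4)$. Thus Theorem 1.3 reduces representability of rank 3 matroids in polynomial time to realizability of rank 2 divisors on trivalent tropical curves.

(iii) Our description is local near $[D_0]$, and we do not determine the whole realizability locus. The hypothesis for $r\geq 2$ excludes planar graphs, such as the chain of loops.

### 1.4. Related work

Lifting in rank one is described by harmonic morphisms to trees in the tame case [ABBR15, LM18]. Incidence graphs were used to encode matroids in divisors by Cartwright [Car15] and Len [Len17]. The pattern of $D_0$ is close to the hypertree curves of Castravet–Tevelev [CT13], who interpret point configurations as linear series on reducible curves. Chang et al. [CDI+25] show that a single tropical linear series is locally a Bergman fan at its nondegenerate divisors. Our results concern the transverse directions, in which the class varies.

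The new ingredient is that the graph imposes no incidences at all. The matroid is recorded in the divisor class, through valuations of minors, as in the work on Kapranov rank and tropical linear spaces [DSS05, Spe08]. The resulting lifting problem is unobstructed, and we solve it on every $X$ using differentials with prescribed residues.

## 2. Tropical divisors and tropical Grassmannians

### 2.1. Divisors and specialization

For a piecewise linear function $f$ with integer slopes, $(f)$ denotes the divisor of sums of outgoing slopes. We say that a class $\delta$ is *effective* if it contains an effective divisor, and write $|\delta|$ for the set of such divisors. Its *rank* is the largest $s$ such that $\delta-E$ is effective for all $E\ge0$ of degree $s$.

For each $q\in\Gamma$, an effective class contains an effective *$q$-reduced* divisor $D_q$ [MZ08, Luo11]. This means that every nonempty closed connected $Y\not\ni q$ has a boundary point $y$ at which more than $D_q(y)$ directions leave $Y$.

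A *curve with tropicalization $\Gamma$* is a smooth proper curve $X$ over $K$ with minimal skeleton $\Gamma$. Such curves exist for every $K$ and $\Gamma$, by smoothing the nodes of a graph curve with prescribed valuations. Let $\tau:X^{\mathrm{an}}\to\Gamma$ be the retraction and put $|a|=e^{-\operatorname{val}a}$. The complement of $\Gamma$ is a disjoint union of open discs, and the preimage of an open edge is an open annulus. The slope formula [BPR13] states that
$$\tau_*\operatorname{div}\varphi=(\log|\varphi|\,|_\Gamma)$$
for a nonzero rational function $\varphi$. The specialization lemma [Bak08, AB15] states that $\tau_*$ does not decrease the rank.

### 2.2. Grassmannians and Dressians

The letters $I$ and $C$ always denote subsets of $[n]$ of size $r$ and $r+2$, respectively. A real function $p$ on the $(r+1)$-subsets of $[n]$ is a *valuated matroid* [DW92] if for all $I$ and $C$ the minimum
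$$\min_{j\in C\setminus I}\big(p(I\cup j)+p(C\setminus j)\big)\tag{2.1}$$
is attained at least twice. It is *realizable over $K$* if there are $u_1,\dots,u_n\in K^{r+1}$ with $p(J)=\operatorname{val}\det(u_J)$ for all $J$.

Both properties are invariant under adding elements of the *lineality space*, which consists of the functions $J\mapsto\sum_{j\in J}\alpha_j$ and contains the constants. Fix a linear complement $N$ of this space. The valuated matroids in $N$ form $\mathrm{Dr}$, and the realizable ones form $\mathrm{TGr}_K$ [SS04].

If $p$ is realizable and $\min p=0$, we may take the columns of a minor of valuation $0$ to be the standard basis. By Cramer's rule all $u_i$ then lie in $\mathcal O^{r+1}$. We call such a realization *normalized*.

## 3. From graph minors to divisor classes

In this section we construct $D_0$ and $\Psi$. From now on $\Gamma$ is as in Theorem 1.1 and $0<\varepsilon\le\ell/100$.

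### 3.1. The divisor $D_0$

By assumption there are disjoint subtrees $A_i$ and $A_C$, together with an edge joining $A_C$ to $A_i$ whenever $i\in C$. Choose each $A_C$ minimal. Together with its $r+2$ joining edges it forms a tree with $r+2$ leaves, which has exactly $r$ trivalent vertices. Let $S_C$ be the set of these vertices and put $S=\bigcup_CS_C$.

Extend the union of all these trees to a connected spanning subgraph of genus $g_0$. Let $B$ be the set of midpoints of the remaining $g-g_0$ edges, and define
$$D_0=\sum_{v\in S}v+\sum_{b\in B}b .$$
Its degree is $rm+g-g_0=d$.

We call the connected components of $\Gamma\setminus(S\cup B)$ *wires*. They contain no cycles. There are $n$ *main wires* $T_i\supseteq A_i$, and for each $C$ there are $r-1$ *inner wires*, each joining two points of $S_C$.

A *half-edge* is a tangent direction $h$ at a point of $S\cup B$, and $T(h)$ is the wire it points into. For $i\in C$, exactly one half-edge $h_{C,i}$ at $S_C$ points into $T_i$. We obtain a trivalent tree $\mathcal T_C$ with vertex set $S_C$, whose edges are the inner wires and whose legs are the $h_{C,i}$.

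Denote the two half-edges at $b\in B$ by $h_b$ and $\bar h_b$. Let $\mathcal H$ consist of all $h_{C,i}$ and all $h_b$.

Let $G'$ be the model of $\Gamma$ obtained by bisecting every edge. Its edges have length at least $\ell/2$ and at most one end in $S\cup B$. Deleting the edges of $G'$ that correspond to $\mathcal H$ leaves a forest. In each main wire $T_i$ we fix a vertex $o_i$ of $G'$.

### 3.2. The map $\Psi$

For a cycle $\gamma\in H_1(\Gamma,\mathbb R)$, let $\gamma_h$ be its flow in direction $h$. Let $[h]\in H^1(\Gamma,\mathbb R)$ be the functional $\gamma\mapsto\gamma_h$. By the tropical Abel–Jacobi theorem [MZ08], moving a chip a distance $a$ in direction $h$ changes its class by $a[h]$. Conservation of flow gives
$$\sum_{h\text{ at }v}[h]=0\quad(v\in S\cup B),\qquad\sum_{T(h)=T}[h]=0\quad(T\text{ a wire}).\tag{3.1}$$
The $[h]$ with $h\in\mathcal H$ span $H^1(\Gamma,\mathbb R)$. For a function $p$ as in Section 2.2 and $\zeta\in\mathbb R^B$, put
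$$\Psi(p,\zeta)=\sum_C\sum_{i\in C}p(C\setminus i)[h_{C,i}]+\sum_{b\in B}\zeta_b[h_b].$$

**Lemma 3.1.** *A sum $\sum w_{C,i}[h_{C,i}]$ lies in the span of the $[h_b]$ if and only if $w_{C,i}=\beta_C-\alpha_i$ for suitable real numbers $\beta_C,\alpha_i$. For $\Psi(p,0)$ this happens if and only if $p$ lies in the lineality space. In particular, $\Psi$ is injective on $N\times\mathbb R^B$.*

*Proof.* The $[h_b]$ form a basis of the annihilator of the cycles in the spanning subgraph. This subgraph contracts to $G(r,n)$, so the first claim is the description of coboundaries on $G(r,n)$.

If $p(C\setminus i)=\beta_C-\alpha_i$, then $p(J)-\sum_{j\in J}\alpha_j$ is unchanged when one element of $J$ is exchanged. Hence it is constant. For the converse take $\beta_C=\sum_{j\in C}\alpha_j$. ∎

### 3.3. Twisted functions

Let $w\in\mathbb R^{\mathcal H}$ satisfy $|w_h|\le\varepsilon$, and set $w_h=0$ for $h\notin\mathcal H$. We abbreviate $w_{C,i}=w_{h_{C,i}}$ and put
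$$\delta(w)=[D_0]+\sum_hw_h[h].$$
A *$w$-function* is a piecewise linear function $F:\Gamma\to\mathbb R$ with integer slopes which is continuous outside $S\cup B$, and whose limit at $v\in S\cup B$ along $h$ is $F(v)+w_h$. We define $(F)$ by outgoing slopes as before.

**Lemma 3.2.** *The divisors in the class $\delta(w)$ are exactly the divisors $D_0+(F)$ with $F$ a $w$-function.*

*Proof.* On the edge of $G'$ belonging to $h$, take a function that starts with the constant value $w_h$, passes to $0$ with slope $\pm1$, and then stays $0$. Extend it by zero, also at the base point of $h$. Its divisor has class $w_h[h]$. The sum of these functions is a $w$-function, and any two $w$-functions differ by a rational function. ∎

## 4. The Baker–Norine locus

This section is purely combinatorial. We keep the assumption $|w_h|\le\varepsilon$.

### 4.1. A maximum principle

**Lemma 4.1.** *Let $F$ be a $w$-function such that $D=D_0+(F)\ge\sum_{i\in I}o_i$. Then:*

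(i) *$D(o_j)=0$ for all $j\notin I$.*

(ii) *For every $C$, the maximum of $F(o_j)-w_{C,j}$ over $j\in C\setminus I$ is attained at least twice.*

*Proof.* Normalize $F$ so that its maximum on the vertices of $G'$ is $0$. Call a vertex *high* if its value is at least $-6\varepsilon$. Since $D\ge0$, the function $F$ is convex on each open edge of $G'$.

An outgoing slope $\ge1$ at a high vertex would give a value of at least $\ell/2-7\varepsilon>0$ at the other end of the edge. Hence all outgoing slopes at a high vertex are $\le0$. If the vertex lies in a wire, they all vanish and $D$ has no chip there. If it lies in $S\cup B$, at most one of them is nonzero. Along an edge with initial slope zero, $F$ is nondecreasing. We deduce three rules.

(a) If one vertex of a wire $T$ is high, then all vertices of $T$ have the same value $y_T$ and carry no chip of $D$. We then call $T$ high. In particular, $T_i$ is not high for $i\in I$.

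(b) If $T$ is high and the half-edge $h$ at $v$ points into $T$, then $F(v)\ge y_T-w_h$.

(c) If $v\in S\cup B$ is high, then for all but at most one $h$ at $v$ the neighboring vertex in $T(h)$ has value at least $F(v)+w_h$.

Suppose $y_{T_i}\ge-4\varepsilon$ and $i\in C$. Enter $\mathcal T_C$ through the leg $h_{C,i}$ using (b). By (c) we can leave each vertex that we reach through a half-edge other than the one we came from. Since $w$ vanishes on the edges of $\mathcal T_C$, all values along this walk are at least $y_{T_i}-w_{C,i}\ge-5\varepsilon$. The walk ends at a different leg. Thus there is $j\in C\setminus i$ with $T_j$ high and
$$y_{T_j}-w_{C,j}\ge y_{T_i}-w_{C,i}.\tag{4.1}$$
By (a), $j\notin I$.

Now start at a vertex of value $0$. If it lies in $B$, first step into a wire using (c). The same walk then reaches a main wire $T_{i_0}$ of value at least $-2\varepsilon$, and $i_0\notin I$.

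For $j\notin I\cup i_0$, apply (4.1) to $i_0$ and $C=I\cup\{i_0,j\}$. This gives $y_{T_j}\ge-4\varepsilon$. Part (i) now follows from (a). Part (ii) follows by applying (4.1) to an index attaining the maximum. ∎

**Proposition 4.2.** *The class $\delta(w)$ has rank at most $r$. If it has rank $r$, there is a valuated matroid $p$, unique up to a constant, with*
$$p(C\setminus j)-p(C\setminus k)=w_{C,j}-w_{C,k}\qquad(j,k\in C).\tag{4.2}$$
*Moreover, for $F$ and $I$ as in Lemma 4.1, the number $F(o_j)+p(I\cup j)$ is independent of $j\notin I$.*

*Proof.* The bound on the rank follows from Lemma 4.1(i). If the rank is $r$, a function $F_I$ as in that lemma exists for every $I$. For $C=I\cup\{j,k\}$, part (ii) says
$$F_I(o_j)-F_I(o_k)=w_{C,j}-w_{C,k}.\tag{4.3}$$

Consider the hypersimplex, whose vertices are the $(r+1)$-subsets. Label the edge from $C\setminus k$ to $C\setminus j$ by $w_{C,j}-w_{C,k}$. The two-dimensional faces are the triangles $\{C\setminus j,C\setminus k,C\setminus l\}$ and $\{I\cup j,I\cup k,I\cup l\}$. The labels sum to zero around the first kind by definition and around the second kind by (4.3). Hence there is a function $p$ satisfying (4.2), unique up to a constant.

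The last claim is (4.3). Substituting it and (4.2) into Lemma 4.1(ii) gives (2.1). ∎

### 4.2. The converse in rank two

We use a form of Luo's argument on special open sets [Luo11]. Write $\operatorname{supp}|\delta|$ for the union of the supports of the divisors in $|\delta|$. This set is closed, because the effective classes of a given degree form a compact set.

**Lemma 4.3.** *Let $\delta$ be an effective class. Let $Z\subset\Gamma$ be open, connected, not dense and without cycles. If all boundary points of $Z$ are two-valent and lie in $\operatorname{supp}|\delta|$, then $Z\subseteq\operatorname{supp}|\delta|$.*

*Proof.* Suppose $q\in Z$ is not in $\operatorname{supp}|\delta|$, and let $W\subseteq Z$ be its connected component in the complement. Let $D_q\in|\delta|$ be $q$-reduced and let $D=D_q+(f)$ be any member of $|\delta|$.

The function $f$ attains its maximum at $q$, since otherwise a component of its maximum locus would contradict reducedness. As $(f)$ vanishes on $W$, the function is maximal on all of $\overline W$. Hence $D_q\ge D$ on $\partial W$. Since $\partial W\subseteq\operatorname{supp}|\delta|$, we get $D_q(y)\ge1$ for all $y\in\partial W$.

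As $W$ is not dense, $\Gamma\setminus W$ has a component $Y$ that is not a point. By reducedness, some $y\in\partial Y$ has two directions leading into $W$. Then $W\cup\{y\}$ contains a cycle, so $y\in\partial Z$. Thus $y$ is two-valent and $Y=\{y\}$, a contradiction. ∎

**Proposition 4.4.** *Let $r=2$ and $g=g_0$. If $p$ is a valuated matroid with $0\le p\le\varepsilon$ and $w_{C,i}=p(C\setminus i)$, then $\delta=\delta(w)$ has rank $2$.*

*Proof.* Here $B=\emptyset$, and each $A_C$ is a single edge with ends $v,v'\in S$. We call the edges joining $A_C$ to the $A_i$ *links*. Each vertex in $S$ meets two links.

We first construct some members of $|\delta|$. Let $I=\{i,j\}$ and $s,t\in[2\varepsilon,14\varepsilon]$. Set
$$y_i=-s,\qquad y_j=-t,\qquad y_k=-p(I\cup k)\quad(k\notin I).$$
For a given $C$ put $f_k=y_k-w_{C,k}$. We have $-2\varepsilon\le f_k\le0$ for $k\in C\setminus I$ and $f_k\le-2\varepsilon$ for $k\in C\cap I$. By (2.1), the maximum of the $f_k$ is attained at least twice.

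Let $F(v)$ be the larger of the two numbers $f_k$ belonging to the links at $v$, and define $F(v')$ likewise. Give the inner wire the value $\min(F(v),F(v'))$ and give $T_k$ the value $y_k$. Along each half-edge $h$ at $v$, let $F$ descend with slope $-1$ from $F(v)+w_h$ to the value of $T(h)$, and do the same at $v'$.

Because the maximum is attained twice, at most one of the three descents at each vertex has positive length. Therefore $D_0+(F)\in|\delta|$. Each chip has moved by the length of its descent, which is at most $15\varepsilon$.

Let $A$ consist of the points on the links at distance $10\varepsilon$ from $S$. Fix $q\in A$, on the link from $v\in S_C$ to $A_i$, and let the other link at $v$ lead to $A_{j_0}$. We claim that $\operatorname{supp}|\delta-q|$ contains the midpoints of all links.

**Links to $A_j$ with $j\ne i,j_0$.** Take $I=\{i,j\}$ and $t=14\varepsilon$. Choose $s\in[9\varepsilon,12\varepsilon]$ so that the chip at $v$ moves to $q$. Then every link to $A_j$ carries a chip in its interior. Apply Lemma 4.3 to $\delta-q$ and the open tree around $A_j$ bounded by these chips.

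**Links to $A_i$ and $A_{j_0}$.** Take $I=\{i,j_0\}$ and $t=3\varepsilon$. Choose $s\in[12\varepsilon,14\varepsilon]$ so that the chip at $v$ moves to $q$. At every vertex linked to both $A_i$ and $A_{j_0}$, the chip moves into the link to $A_i$, and the chip of the adjacent vertex of $S$ moves into the inner wire. Every link to $A_i$ or $A_{j_0}$ from any other vertex also receives a chip.

After removing $q$, consider the component of the complement of the support that contains $v$. It contains all the midpoints in question. It has no cycles, since it connects $A_i$ to $A_{j_0}$ only through $v$. Lemma 4.3 applies again, and the claim follows.

The midpoints cut $\Gamma$ into open trees, so Lemma 4.3 gives $\operatorname{supp}|\delta-q|=\Gamma$. Equivalently, $A\subseteq\operatorname{supp}|\delta-q'|$ for every $q'\in\Gamma$. The set $A$ also cuts $\Gamma$ into open trees, so $\operatorname{supp}|\delta-q'|=\Gamma$. Thus $\delta$ has rank at least $2$, and equality holds by Proposition 4.2. ∎

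## 5. The realizability locus

Fix a curve $X$ with tropicalization $\Gamma$. We first show that realizability of the valuated matroid is necessary. We then prove that it is sufficient and deduce the results of the introduction.

### 5.1. Necessity

**Proposition 5.1.** *Suppose that $\delta(w)$ is the specialization of a line bundle $L$ with $h^0(L)\ge r+1$. Then $h^0(L)=r+1$, and the valuated matroid $p$ of Proposition 4.2 is realizable over $K$.*

*Proof.* By the specialization lemma and Proposition 4.2, the class $\delta(w)$ has rank $r$ and $V=H^0(L)$ has dimension $r+1$. By Lemma 3.2 and the slope formula, we can attach $w$-functions $F_s$ to the nonzero $s\in V$ such that
$$\tau_*\operatorname{div}s=D_0+(F_s),\qquad F_s-F_{s'}=\log|s/s'|.$$

Choose $Q_j\in X(K)$ retracting to $o_j$. If $s$ and $s'$ have no zeros retracting to $o_j$, then $s/s'$ is a unit on the open disc containing $Q_j$. It therefore has the same absolute value at $Q_j$ and at $o_j$. Hence we can trivialize the fiber of $L$ at $Q_j$ so that $\log|s(Q_j)|=F_s(o_j)$ for all such $s$. Let $u_j\in V^\vee$ be evaluation at $Q_j$.

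For each $I$ choose $s_I\ne0$ vanishing at the $Q_i$ with $i\in I$. By Lemma 4.1(i), $\log|u_j(s_I)|=F_{s_I}(o_j)$ for $j\notin I$.

For an $(r+1)$-subset $J$, the matrix $(u_j(s_{J\setminus k}))_{j,k\in J}$ is diagonal and invertible. So $u_J$ is a basis of $V^\vee$. It follows that $u_j(s_I)$ is a nonzero multiple of $\det(u_I,u_j)$, with a factor independent of $j$.

By the last claim of Proposition 4.2, the number $\operatorname{val}\det(u_{I\cup j})-p(I\cup j)$ is independent of $j$. Thus $\operatorname{val}\det(u_J)-p(J)$ is constant. ∎

### 5.2. Differentials with prescribed residues

For $v\in S$, label the half-edges at $v$ by $h_0,h_1,h_\infty$. Gluing three discs to the preimage of the ball of radius $20\varepsilon$ around $v$ gives a proper curve of genus zero. We obtain a coordinate $x$ on this preimage for which $v$ is the Gauss point and $h_0,h_1,h_\infty$ point towards $0,1,\infty$.

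For $b\in B$, let $x$ be a coordinate on the annulus above the edge containing $b$, with $|x|$ decreasing in direction $h_b$.

The residue of a differential along an oriented annulus is the coefficient of $dx/x$ in a coordinate of decreasing absolute value. It does not depend on the coordinate. We refer to [FvdP04] for this fact and for the Mittag-Leffler decomposition used below.

**Lemma 5.2.** *There are differentials $\omega_\gamma\in H^0(X,\Omega^1)$, for $\gamma\in H_1(\Gamma,\mathbb Z)$, which form a basis as $\gamma$ runs through a basis, and which have the following expansions with analytic error terms.*

(i) *Near $v\in S$,*
$$\omega_\gamma=\Big(\frac{\gamma_{h_0}}x+\frac{\gamma_{h_1}}{x-1}+\theta_{\gamma,v}\Big)dx,$$
*with $|\theta_{\gamma,v}|\le e^{-6\varepsilon}$ wherever $|x|$ and $|1-x|$ lie in $[e^{-2\varepsilon},e^{2\varepsilon}]$.*

(ii) *Near $b\in B$, $\omega_\gamma=(\gamma_{h_b}+\theta_{\gamma,b})\,dx/x$, with $|\theta_{\gamma,b}|\le e^{-6\varepsilon}$ above the points within distance $3\varepsilon$ of $b$.*

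*Proof.* The global sections of the dualizing sheaf of the stable model form a free $\mathcal O$-module of rank $g$. By the residue theorem at each vertex, taking residues along the edges maps this module to $H_1(\Gamma,\mathcal O)$. The map is an isomorphism modulo the maximal ideal, because all components of the special fiber are rational. Hence it is an isomorphism. Let $\omega_\gamma$ correspond to $\gamma$.

Above an edge, $dz/z$ generates the dualizing sheaf, where $z$ is a coordinate at the node. Any other annulus coordinate with the same orientation has the form $cz(1+u)$ with $|u|<1$. It follows that $\omega_\gamma=f\,dx/x$ with $|f|\le1$ in every annulus coordinate $x$. Part (ii) is now the Cauchy estimate for the nonconstant terms of $f$.

For (i), put $R=10\varepsilon$. On the affinoid $\{e^{-R}\le|x|\le e^R,\ |x-1|\ge e^{-R}\}$ we have
$$\frac{\omega_\gamma}{dx}=\sum_{k\ge1}\frac{\alpha_k}{x^k}+\sum_{k\ge1}\frac{\beta_k}{(x-1)^k}+\sum_{k\ge0}\eta_kx^k,$$
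with $\alpha_1=\gamma_{h_0}$ and $\beta_1=\gamma_{h_1}$. The Cauchy estimates on the three boundary circles give $|\alpha_k|,|\beta_k|\le e^{-(k-1)R}$ and $|\eta_k|\le e^{-(k+1)R}$. In the stated range, every term of $\theta_{\gamma,v}$ is therefore bounded by $e^{-R+4\varepsilon}=e^{-6\varepsilon}$. ∎

### 5.3. Sufficiency

Let $u_1,\dots,u_n\in\mathcal O^{r+1}$ be vectors whose maximal minors have valuations in $[0,\varepsilon]$. We use the maximum norm. For each $C$, Cramer's rule gives
$$\sum_{j\in C}c_ju_j=0,\qquad c_j=\pm\det(u_{C\setminus j}).$$
For $\emptyset\ne J\subsetneq C$ put
$$z_J=\sum_{j\in J}c_ju_j=-z_{C\setminus J},$$
where we suppress $C$ from the notation. If $j\in J$ and $k\in C\setminus J$, then $\det(z_J,u_{C\setminus\{j,k\}})=\pm c_jc_k$. Consequently,
$$e^{-2\varepsilon}\le\|z_J\|\le1,\qquad e^{-\varepsilon}\le\|u_i\|\le1.\tag{5.1}$$

For a half-edge $h$ at $v\in S_C$, let $J(h)\subset C$ index the legs of $\mathcal T_C$ reached through $h$. Put $\mu_h=-\log\|z_{J(h)}\|$. The three vectors $z_{J(h)}$ at $v$ sum to zero, so the minimum $\mu_v$ of the three numbers $\mu_h$ is attained at least twice.

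**Proposition 5.3.** *Let $\sigma_b\in[-3\varepsilon,3\varepsilon]$ for $b\in B$. Let $D$ arise from $D_0$ by moving each $b$ by $\sigma_b$ in direction $h_b$, and each $v\in S$ by $\mu_h-\mu_v$ along the half-edge $h$ for which this number is positive, if there is one. Then $D=\tau_*\widetilde D$ for an effective divisor $\widetilde D$ on $X$ with $h^0(\widetilde D)\ge r+1$.*

*Proof.* We construct a family of lifts of $D$ over a polydisc, together with principal parts for $r$ functions. A fixed point argument then makes all residue obstructions vanish.

**Step 1: affine points.** Since $\kappa$ is infinite, after a change of basis in $\mathrm{SL}_{r+1}(\mathcal O)$ the norm of every $u_i$ and every $z_J$ is attained by the first coordinate. Write $u_i=\nu_i(1,a_i)$ with $a_i\in\mathcal O^r$.

Choose $\mathcal H_0\subseteq\mathcal H$ corresponding to the complement of a spanning tree of $G'$. Let $\Delta$ be the polydisc of tuples $E=(E_h)_{h\in\mathcal H_0}$ with $E_h\in K^r$ and $\|E_h\|\le e^{-3\varepsilon}$. Put $E_h=0$ for all other half-edges.

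For each $C$, recompute the $c_j$ and $z_J$ from the perturbed vectors $\nu_j(1,a_j+E_{h_{C,j}})$, $j\in C$. This changes $z_J$ by a vector of norm at most $e^{-3\varepsilon}$. By (5.1) we may write
$$z_J(E)=\nu_J(E)\,(1,a_J(E)),$$
where $\nu_J$ and $a_J$ are analytic on $\Delta$, the value $|\nu_J|=\|z_J\|$ is constant, and $\|a_J\|\le1$. Note that $a_J=a_{C\setminus J}$.

Attach a point $a_T$ to every wire as follows. For $T=T_i$ take $a_i$. For an inner wire splitting $C$ into $J$ and $C\setminus J$, take $a_J(E)$. For every half-edge put
$$a_h=a_{T(h)}+E_h.$$
If $h$ is based in $S$, then $a_h=a_{J(h)}(E)$. By (3.1), every cycle $\gamma$ satisfies
$$\sum_h\gamma_ha_h=\sum_{h\in\mathcal H_0}\gamma_hE_h,\tag{5.2}$$
where the left sum runs over all half-edges.

**Step 2: poles and principal parts.** For $v\in S$, let $P_v$ be the point with coordinate
$$x_v=-\nu_{J(h_0)}/\nu_{J(h_\infty)},\qquad\text{so that}\quad1-x_v=-\nu_{J(h_1)}/\nu_{J(h_\infty)}.$$
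These two numbers have valuations $\mu_{h_0}-\mu_{h_\infty}$ and $\mu_{h_1}-\mu_{h_\infty}$. Hence $P_v$ retracts to the required point and lies in the range of Lemma 5.2(i).

The three vectors $z_{J(h)}(E)$ sum to zero, so $a_{h_\infty}=x_va_{h_0}+(1-x_v)a_{h_1}$. Define
$$\lambda_v=x_v(a_{h_0}-a_{h_\infty})=(x_v-1)(a_{h_1}-a_{h_\infty})\in K^r.$$
Then $\|\lambda_v\|\le e^{2\varepsilon}$ and
$$\lambda_v\Big(\frac{\gamma_{h_0}}{x_v}+\frac{\gamma_{h_1}}{x_v-1}\Big)=\sum_{h\text{ at }v}\gamma_ha_h.\tag{5.3}$$

For $b\in B$, fix a point $P_b$ with the required retraction and scale the coordinate so that $x(P_b)=1$. Put $\lambda_b=a_{h_b}-a_{\bar h_b}$. Then $\|\lambda_b\|\le1$ and
$$\lambda_b\gamma_{h_b}=\sum_{h\text{ at }b}\gamma_ha_h.\tag{5.4}$$
For every $E\in\Delta$, the divisor $\widetilde D=\sum_{v\in S\cup B}P_v$ is reduced and specializes to $D$.

**Step 3: the residue conditions.** By Serre duality, there is an $r$-tuple $\varphi$ of rational functions whose principal parts are exactly $\lambda_v/(x-x(P_v))$ at the points $P_v$ if and only if
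$$\sum_{v\in S\cup B}\lambda_v\,\frac{\omega}{dx}(P_v)=0\qquad\text{for all }\omega\in H^0(X,\Omega^1).$$
Let $\gamma^h$, for $h\in\mathcal H_0$, be the fundamental cycles of the spanning tree. Thus $\gamma^h$ has flow $1$ along $h$ and flow $0$ along the other elements of $\mathcal H_0$. By Lemma 5.2 and (5.2)–(5.4), the conditions become
$$E_h=\Phi_h(E):=-\sum_{v\in S\cup B}\lambda_v\,\theta_{\gamma^h,v}(P_v)\qquad(h\in\mathcal H_0).$$

The map $\Phi$ is analytic on $\Delta$ and bounded by $e^{-4\varepsilon}$. A power series bounded by $e^{-4\varepsilon}$ on a polydisc of radius $e^{-3\varepsilon}$ has Lipschitz constant at most $e^{-\varepsilon}$. So $\Phi$ is a contraction of $\Delta(K)$ and has a fixed point. At this point $\varphi=(\varphi_1,\dots,\varphi_r)$ exists.

**Step 4: independence.** Fix $C$. The differences of the points $a_{h_{C,j}}$ span $K^r$, because the perturbed minors are nonzero. By following paths in $\mathcal T_C$, we can write these differences as linear combinations of the $\lambda_v$. Thus the $\lambda_v$ span $K^r$, and every nontrivial linear combination of the $\varphi_i$ has a pole. Hence $1,\varphi_1,\dots,\varphi_r$ are linearly independent sections of $\mathcal O_X(\widetilde D)$. ∎

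*Proof of Theorems 1.1 and 1.2.* Using Lemma 3.1, choose $U$ so small that the following two conditions hold.

- Every $\xi\in U$ has the form $\sum_{h\in\mathcal H}w_h[h]$ with $|w_h|\le\varepsilon$.
- If $\xi=\Psi(p',\zeta')\in U$ with $p'\in N$, then $p=p'-\min p'$ takes values in $[0,\varepsilon]$, and $\xi=\Psi(p,\zeta)$ with $|\zeta_b|\le\varepsilon$.

If $p$ satisfies (4.2), then Lemma 3.1 gives $\sum w_h[h]\in\Psi(\{p'\}\times\mathbb R^B)$, where $p'$ is the projection of $p$ to $N$. So Theorem 1.2 follows from Propositions 4.2 and 4.4, and necessity in Theorem 1.1 follows from Proposition 5.1.

For sufficiency, take a normalized realization of $p$. Put $\mu_{T_i}=-\log\|u_i\|$, so that $\mu_{h_{C,i}}=p(C\setminus i)+\mu_{T_i}$. For an inner wire $T$, let $\mu_T$ be the common value of $\mu_h$ on the two half-edges from $S$ into $T$. All $\mu_T$ lie in $[0,2\varepsilon]$. By (3.1), the divisor of Proposition 5.3 has class
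$$[D_0]+\Psi(p,0)+\sum_{b\in B}\big(\sigma_b-\mu_{T(h_b)}+\mu_{T(\bar h_b)}\big)[h_b].$$
For $\sigma_b=\zeta_b+\mu_{T(h_b)}-\mu_{T(\bar h_b)}$ this is $[D_0]+\xi$. The lift has rank exactly $r$ by Proposition 5.1. ∎

### 5.4. Matroid divisors

Let $r=2$ and let $M$ be a simple matroid of rank 3 on $[n]$. A set $C$ contains zero, one or four collinear triples.

**Definition 5.4.** For each $C$ containing exactly one collinear triple $C\setminus j$, move the chip of $D_0$ at the base of $h_{C,j}$ a distance $\varepsilon$ along $h_{C,j}$. The resulting divisor is $D_M$.

Put $p_M(J)=\varepsilon$ if $J$ is collinear and $p_M(J)=0$ otherwise. Then $[D_M]=\delta(w)$ with
$$w_{C,j}=p_M(C\setminus j)-\min_{k\in C}p_M(C\setminus k),\qquad w_{h_b}=0.$$

It is well known that $p_M$ is a valuated matroid [Spe08]. Indeed, if the minimum in (2.1) is $0$, it is attained twice by the exchange axiom. If all terms except possibly the one for $k$ equal $2\varepsilon$, then $C\setminus k$ lies on the line through $I$ and $C$ contains a second collinear triple. So $C$ lies on this line, and the remaining term is $2\varepsilon$ as well.

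*Proof of Theorem 1.3.* If $D_M$ lifts with rank 2, then $p_M$ is realizable by Proposition 5.1. The reduction of a normalized realization represents $M$ over $\kappa$.

Conversely, suppose that $M$ is representable over $\kappa$. By the Nullstellensatz it is representable over a finite extension of the prime field. Lift such a representation to vectors $u_i'\in\mathcal O^3$. In equal characteristic use constants, and in mixed characteristic use an unramified extension of the $p$-adic integers. The minors of collinear triples then have valuation at least $\varepsilon$.

Let $\operatorname{val}t=\varepsilon$ and put $u_i=u_i'+tu_i''$ with $u_i''\in\mathcal O^3$. For collinear $J$, the reduction of $t^{-1}\det(u_J)$ is an affine function of the reductions of the $u_i''$. It is nonconstant because $M$ is simple. A general choice therefore realizes $p_M$.

The reductions of the $u_i$ are pairwise independent. Hence, at a vertex with legs $h_{C,j}$ and $h_{C,k}$, the three numbers $\mu_h$ are $p_M(C\setminus j)$, $p_M(C\setminus k)$ and their minimum. Proposition 5.3 with $\sigma_b=0$ thus lifts exactly $D_M$, and the lift has rank 2 by Proposition 5.1.

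It remains to compute the Baker–Norine rank. For $g=g_0$ we have $[D_M]=[D_0]+\Psi(p_M)$ by Lemma 3.1, so Proposition 4.4 applies. If $M$ is representable over some field, apply the first part over a suitable $K$ of equal characteristic, and use the specialization lemma and Proposition 4.2. ∎

### 5.5. Fields of definition

We call a stable model over $\kappa_0[[t]]$ *split* if the components, nodes and branches of its special fiber are defined over $\kappa_0$. We use Mnëv's universality theorem [Mnë88] in the following form, see [Laf03, Théorème I.14] and [Car15]. *For every scheme $Y$ of finite type over $\mathbb Z$ there is a simple matroid $M$ of rank $3$ which is representable over an infinite field $\kappa_0$ if and only if $Y(\kappa_0)\ne\emptyset$.*

*Proof of Corollary 1.4.* Take such an $M$, with $n\ge5$ elements after adding general points. Let $\varepsilon=1$ and $D=D_M$. Since $Y$ is nonempty, $D$ has rank 2 by Theorem 1.3. Embed $K_0=\kappa_0((t))$ in a field $K$ as above.

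Suppose $D$ lifts over $K_0$. The $o_j$ are integer points, so we may choose the $Q_j$ in Proposition 5.1 to be $K_0$-rational. Trivializing the fibers over $K_0$ gives vectors $u_j\in K_0^3$ with
$$\operatorname{val}\det(u_J)=p_M(J)+\sum_{j\in J}\alpha_j .$$
The differences $\alpha_j-\alpha_k$ are integers, so we can make them zero by rescaling with powers of $t$. Normalizing and reducing represents $M$ over $\kappa_0$.

Conversely, suppose $M$ is representable over $\kappa_0$. As $\kappa_0$ is infinite, the general choices in the proofs of Theorem 1.3 and Proposition 5.3 can be made over $\kappa_0$. As the model is split, the coordinates $x$, the differentials $\omega_\gamma$ and the points $P_b$ can be chosen over $K_0$. The iterates of $\Phi$ starting at $0$ are then $K_0$-rational. By completeness, so are the fixed point and $\widetilde D$. ∎

## 6. Examples

### 6.1. Almost all maximal cones

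**Proposition 6.1.** *For fixed $r$ and $n$ there is a constant $c$ such that at most $c^g$ trivalent graphs of genus $g$ do not have $G(r,n)$ as a minor.*

*Proof.* Insert two vertices into every edge. This gives a simple graph on $v=8g-8$ vertices, which determines the original graph. It still avoids the minor, because all valences of $G(r,n)$ are at least 3.

By [NSTW06], at most $v!\,c_1^v$ labeled simple graphs on $v$ vertices avoid a fixed minor. A connected graph with valences at most 3 has at most $v\,6^v$ automorphisms. So there are at most $v(6c_1)^v$ isomorphism classes. ∎

The total number of trivalent graphs of genus $g$ is $g^{(1+o(1))g}$, cf. [Bol82].

### 6.2. Trees, Fano and non-Pappus

For $r=1$, both $\mathrm{Dr}$ and $\mathrm{TGr}_K$ are the space of phylogenetic trees [SS04]. Hence every class of rank one in $[D_0]+U$ lifts to every $X$.

For $r=2$ and $n=7$, replace each vertex of $G(2,7)$ by a trivalent tree and choose arbitrary edge lengths. The result has genus 99. The Fano matroid gives a divisor of degree 70 and rank 2, with Brill–Noether number 6. For small $\varepsilon$ it lifts to every $X$ over a given field of residue characteristic 2. It lifts to no $X$ in any other residue characteristic.

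For $n=9$ the same construction has genus 370. The non-Pappus matroid gives a divisor of degree 252 and rank 2, with Brill–Noether number 10. Its class does not lift with rank 2 to any curve over any $K$.

### 6.3. Nets of $k$-differentials

Let $k\ge1$, $r=2$ and $\xi\in U$. We ask whether $X$ carries three linearly independent $k$-differentials that vanish on a common effective divisor of tropical class $[kK_\Gamma-D_0]-\xi$.

Such a net gives a rank 2 lift $L$ of $[D_0]+\xi$. Conversely, for any such $L$ the bundle $\omega_X^{k}\otimes L^{-1}$ has a nonzero section by Riemann–Roch, since $d<g$. Multiplying this section by $H^0(L)$ gives the net. By Theorem 1.1, the net exists if and only if $\xi\in\Psi(\mathrm{TGr}_K\times\mathbb R^{g-g_0})$.

Thus a single $k$-differential is governed by the combinatorial criterion of [RS21], while the base loci of nets already detect realizability of all valuated matroids of rank 3.
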